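\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ab}{\bar\alpha}
\newcommand{\CS}{\mathcal{K}}

\begin{document}

\title{Power corrections to direct-photon and $\pi^0$ production\\
from the Collins--Soper kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the threshold-enhanced power corrections to inclusive
direct-$\gamma$ and $\pi^0$ production, to all powers and in all partonic
channels, in the approximation of one dressed gluon. They are given by a single
integral of the Collins--Soper kernel, with no new parameters. Unlike
$k_T$-smearing, they do not cancel in the $\gamma/\pi^0$ ratio. For a kernel that
decreases with distance, we prove a bound showing that they lower the ratio, by
an amount that falls as $1/s$ at fixed $x_T$.
\end{abstract}

\section{Introduction and the Correction to $\gamma/\pi^0$}

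The subprocess $qg\to\gamma q$ makes direct photons a probe of the gluon
distribution $G(x)$, and fixed-target experiments reach values of $x$ where other
constraints are weak. Their cross sections have proved hard to describe.
Ferbel~\cite{ferbel}, reporting work with Apanasevich {\it et al.}~\cite{phenom},
compared next-to-leading order (NLO) QCD with the ratio of $\gamma$ to $\pi^0$
yields as a function of $x_T=2p_T/\sqrt s$. Theory lay above the data at
$\sqrt s\approx19$--$24$~GeV, and agreed better at $31$--$39$~GeV. Smearing with
an effective $k_T$~\cite{ktprd} raised both cross sections by similar factors, and
so left this trend unexplained.

The leading-power theory has since advanced. Pion production has been resummed at
next-to-leading logarithmic (NLL) accuracy~\cite{dfv} and
beyond~\cite{cgt,hrsv}, and both processes are known at NNLO~\cite{cew,cgmp}.
Less is known about the power corrections that $k_T$-smearing was meant to
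represent. They grow with the Mellin variable $N$ conjugate to $x_T^2$, and the
largest are the terms $(N\Lambda/p_T)^n$. The closest work to ours is that of
Sterman and Vogelsang~\cite{sv05}, based on joint resummation~\cite{lsv}. They
found that initial-state radiation gives photons a correction of order
$N^2/p_T^2$, related its coefficients to those of the Drell--Yan
transverse-momentum spectrum, and modeled the higher powers. They later extended
the eikonal analysis to electroweak bosons at measured rapidity~\cite{sv22}, where
massive-gluon studies also find no linear term~\cite{fln}. We know of no
corresponding calculation for pions, or for the ratio.

Here we obtain all the terms $(N\Lambda/p_T)^n$ for both processes. We work at
leading power in $1/N$, with one gluon whose propagator is dressed by an arbitrary
running coupling. This is the standard dispersive
approximation~\cite{bb,dmw}, and is exact at leading order in the large-$n_f$
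expansion. Multiple emission is included by exponentiation~\cite{gardi}.

Our first result is that each color dipole formed by the incoming and observed
partons adds a multiple of one function to the logarithm of the cross section:
\begin{equation}
\Phi(b)=\frac1\pi\int\frac{dr}{r}\,\ab(r)\,\ln\!\left(1+\frac{b^2}{r^2}\right),
\qquad
\ab(r)=-\frac{\pi}{C_F}\,\frac{\partial\CS(r)}{\partial\ln r^2}\,.
\label{eq:main}
\end{equation}
The length $b$ is of order $N/p_T$, and $\CS(r)$ is the quark Collins--Soper
kernel~\cite{cs} at transverse distance $r$. The coupling $\ab$ is, up to
normalization, the scale-independent function of Collins and Rogers~\cite{cr}, and
equals $\alpha_s$ at lowest order. Only the end $r\to0$ of the integral needs
renormalization. At large $r$ the kernel is measured in Drell--Yan production and
calculated on the lattice~\cite{lat1,lat2}, where it is found to decrease with
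$r$, so that $\ab>0$.

Our second result concerns the ratio. Add to $\ab$ a nonzero function
$\delta\ab(r)\ge0$ that vanishes below some distance $r_I$, with
$\int dr\,\delta\ab/r^3$ finite, and call the change in Eq.~(\ref{eq:main})
$\phi(b)$. This can represent the whole contribution of long distances, or its
excess over what a fixed-order calculation contains. Let $F_\gamma$ and $F_\pi$ be
the factors by which it multiplies the $N$th moments of the two
rapidity-integrated cross sections. Then, with $b=N/p_T$,
\begin{equation}
\frac{F_\gamma}{F_\pi}\le
\exp\left\{-\left[B_0(\kappa-1)-\tfrac13\right]\phi(b)\right\},
\qquad
\kappa=\frac{\ln(1+4\xi)}{\ln(1+\xi)},\qquad \xi=\frac{b^2}{r_I^2}\,.
\label{eq:bound}
\end{equation}
For arbitrary non-negative parton distributions and fragmentation functions,
$B_0=1/3$, and the ratio is lowered whenever $\xi<2$. If elastic
quark--antiquark scattering is neglected, as is appropriate to proton--nucleon
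collisions at large $x_T$, then $B_0=2$ and the ratio is lowered for all
$\xi\le4000$. The logarithm of the pion correction is then at least $26/9$ times
that of the photon at small $b$. Thus the cancellation seen with $k_T$-smearing
does not survive once color is taken into account. What remains has the sign of
the observed low-energy discrepancy, and fades with energy.

\section{Soft Gluon Emission near Threshold}

Consider the subprocess $1+2\to3+4$, where $3$ is the photon or the fragmenting
parton and $4$ starts the recoil jet. Its invariants are $\hat s$,
$\hat t=(p_1-p_3)^2$ and $\hat u=(p_2-p_3)^2$. The moments at fixed $p_T$
factorize as~\cite{dfv}
\begin{equation}
\int_0^1dx_T^2\,(x_T^2)^{N-1}\,p_T^3\frac{d\sigma}{dp_T}
=\sum f_1(N+1)\,f_2(N+1)\,D_3(2N+3)\,\hat\sigma(N),
\label{eq:moments}
\end{equation}
with $D_3=1$ for a direct photon. Let $s_4$ be the squared mass recoiling against
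parton $3$, and $\hat\eta$ the rapidity of that parton in the partonic
center-of-mass frame. Since $\hat x_T=(1-s_4/\hat s)/\cosh\hat\eta$, the weight in
$\hat\sigma(N)$ becomes $\exp(-2Ns_4/\hat s-N\hat\eta^2)$ at large $N$. An
unobserved soft momentum $k$ adds $2p_4\cdot k$ to $s_4$, and therefore carries
the factor
\begin{equation}
e^{-X\cdot k},\qquad X^\mu=\frac{4N}{\hat s}\,p_4^\mu,\qquad X^2=0 .
\label{eq:X}
\end{equation}
At leading power in $1/N$ and fixed angle, the cross section is the product of a
hard function, a jet function for parton $4$, and the eikonal cross section for
the four partons with this weight~\cite{los,bs,hrsv}. The first two involve the
scales $p_T^2$ and $p_T^2/N$, so their power corrections are at most of order
$N\Lambda^2/p_T^2$. The terms we seek come from the eikonal factor alone.

Equation~(\ref{eq:X}) already shows what is missing from $k_T$-smearing. Suppose
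that a hadron of momentum $P$ leaves a remnant of momentum $k$, whose distribution
depends only on $k^2$ and $k\cdot P$, as in the covariant parton
model~\cite{efp}. The average of $e^{-X\cdot k}$ is then a function of $X\cdot P$
and $X^2$ only. Because $X^2=0$, it has the value it would have if $X$ pointed
along the opposite beam, where no transverse momentum enters. Intrinsic $k_T$ thus
gives no threshold-enhanced correction. Smearing produces one because it keeps the
transverse part of $X\cdot k$, and drops the small light-cone component that
compensates it. A true correction must come from the color of the other partons.

We dress the gluon by writing the coupling at spacelike virtuality $\ell^2$ as
\begin{equation}
\frac{\alpha(\ell^2)}{\ell^2}=\int dm^2\,\frac{\rho(m^2)}{\ell^2+m^2}\,.
\label{eq:disp}
\end{equation}
The weight~(\ref{eq:X}) depends only on the total emitted momentum, so the decay
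of the gluon is treated inclusively. It therefore suffices to calculate with a
gluon of mass $m$, and to integrate over $\rho$. Virtual emission is fixed by
unitarity, apart from a phase that cancels at this order. The eikonal exponent is
\begin{equation}
4\pi\alpha_s\int\frac{d^3k}{(2\pi)^3\,2k^0}\left(e^{-X\cdot k}-1\right)
\sum_{i<j\le4}C_{ij}\,w_{ij},\qquad
w_{ij}=\frac{p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)},
\end{equation}
where $C_{ij}=-2\,\mathbf T_i\cdot\mathbf T_j$. With $C_i=\mathbf T_i^2$, color
conservation reads $\sum_{j\ne i}C_{ij}=2C_i$. Using it to eliminate the $C_{i4}$
gives
\begin{equation}
\sum_{i<j\le4}C_{ij}w_{ij}=\sum_{i\le3}2C_i\,w_{i4}
+\sum_{i<j\le3}C_{ij}\,(w_{ij}-w_{i4}-w_{j4}).
\label{eq:split}
\end{equation}
Since $X$ is lightlike and parallel to $p_4$, the terms of the first sum are the
eikonal forms of the two parton distributions and of the fragmentation
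function~\cite{km}. They are the same as in deep-inelastic scattering and
$e^+e^-$ annihilation, and are already contained in $f_1$, $f_2$ and $D_3$. The
second sum belongs to $\hat\sigma$.

For each pair in the second sum define
$b_{ij}^2=2(X\cdot p_i)(X\cdot p_j)/(p_i\cdot p_j)$, so that
\begin{equation}
b_{12}=\frac{4N\hat p_T}{\hat s},\qquad
b_{13}=\frac{\hat s}{|\hat t|}\,b_{12},\qquad
b_{23}=\frac{\hat s}{|\hat u|}\,b_{12},
\label{eq:bij}
\end{equation}
where $\hat p_T^2=\hat t\hat u/\hat s$. Put $n=X/b_{ij}$. The $w$'s are unchanged
by rescaling the parton momenta, so we may take $n\cdot p_i=n\cdot p_j=1$, and
then $p_i\cdot p_j=2$. In light-cone coordinates with $\omega=n\cdot k$,
\[
2\omega\,p_i\cdot k=(k_\perp-\omega p_{i\perp})^2+m^2\equiv d_i,\qquad
(p_{i\perp}-p_{j\perp})^2=4,\qquad
\frac{d^3k}{k^0}=\frac{d\omega}{\omega}\,d^2k_\perp .
\]
Hence $w_{ij}=8\omega^2/(d_id_j)$ and $w_{i4}=2/d_i$. The coefficient of $C_{ij}$
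in the exponent depends only on $b=b_{ij}$, and equals
\begin{equation}
\frac{\alpha_s}{2\pi}\int_0^\infty\frac{d\omega}{\omega}\left(e^{-b\omega}-1\right)
\int\frac{d^2k_\perp}{\pi}\left[\frac{4\omega^2}{d_id_j}-\frac1{d_i}-\frac1{d_j}\right].
\label{eq:dipole}
\end{equation}
This expression has an ultraviolet divergence that does not depend on $m$. We
apply it, and the formulas that follow, to the difference of two couplings, taken
to be bounded and to vanish as a power at large $\ell^2$. The integrals then
converge.

A Feynman parameter $v$ turns the first term of the $k_\perp$ integral into
$\int_0^1dv\,4\omega^2/(\ell^2+m^2)$, with $\ell^2=4v(1-v)\omega^2$. Each of the
other two terms gives $-\int d\ell^2/(\ell^2+m^2)$. Changing variables from $v$ to
$\ell^2$, which covers $0<\ell<\omega$ twice, we find for the whole $k_\perp$
integral
\[
2\int_0^\infty\frac{d\ell^2}{\ell^2+m^2}\,g(\omega/\ell),\qquad
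g(t)=\frac{t\,\theta(t-1)}{\sqrt{t^2-1}}-1 .
\]
The mass now appears only as in Eq.~(\ref{eq:disp}), and the integral over $\rho$
is immediate. For the $\omega$ integral set $y=b\ell$, and cut off $t$ at a large
value $T$. The first term of $g$ gives $K_0(y)-\ln2T$, and the second gives
$\ln(yT)+\gamma_E$. The dressed dipole is therefore
\begin{equation}
\Phi(b)=\frac1\pi\int_0^\infty\frac{d\ell^2}{\ell^2}\,\alpha(\ell^2)\,h(b\ell),
\qquad h(y)=K_0(y)+\ln\frac{y}{2}+\gamma_E ,
\label{eq:Phi}
\end{equation}
and the exponent of the cross section is
\begin{equation}
E=C_{12}\,\Phi(b_{12})+C_{13}\,\Phi(b_{13})+C_{23}\,\Phi(b_{23}).
\label{eq:E}
\end{equation}
The series for $K_0$ shows that $h$ contains only the powers $y^2,y^4,\dots$, each
with at most one logarithm. There is thus no odd power of $N\Lambda/p_T$ in any
channel. In Ref.~\cite{sv05}, where the coupling is evaluated at the transverse
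momentum of a massless gluon, $I_0K_0$ appears in place of $K_0$. The exact
dressing halves the coefficient of the leading term $y^2\ln y$.

We next eliminate the coupling. The Collins--Soper kernel is the eikonal exponent
of a quark--antiquark pair per unit rapidity, with the weight
$e^{i\mathbf r\cdot\mathbf k_T}$. A massive gluon is emitted with density
$(C_F\alpha_s/\pi)\,dk_T^2/(k_T^2+m^2)$ per unit rapidity, so
Eq.~(\ref{eq:disp}) gives
\begin{equation}
\CS(r)=-\frac{C_F}{\pi}\int_0^\infty\frac{d\ell^2}{\ell^2}\,\alpha(\ell^2)
\left[1-J_0(\ell r)\right].
\label{eq:K}
\end{equation}
The weights in Eqs.~(\ref{eq:Phi}) and~(\ref{eq:K}) are related by
\[
h(y)=\int_0^\infty dt\,\frac{1-J_0(yt)}{t\,(1+t^2)}\,.
\]
Indeed, the radial Laplacian $y^{-1}\partial_y\,y\,\partial_y$ of either side is
$K_0(y)$, and both sides vanish at $y=0$. Setting $t=r/b$, we obtain
\begin{equation}
\Phi(b)=-\frac1{C_F}\int_0^\infty\frac{dr}{r}\,\frac{b^2}{b^2+r^2}\,\CS(r).
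\label{eq:PhiK}
\end{equation}
An integration by parts gives Eq.~(\ref{eq:main}). The boundary terms vanish,
since for a difference of couplings $\CS$ vanishes as a power at $r=0$ and grows
at most logarithmically at large $r$.

This relation can be tested beyond the approximation used to derive it. Its
derivative is ultraviolet finite:
\begin{equation}
b\frac{\partial\Phi}{\partial b}=-\frac1{C_F}\int_{-\infty}^{\infty}
\frac{dL}{4\cosh^2(L/2)}\,\CS(r),\qquad L=\ln\frac{r^2}{b^2}\,.
\label{eq:avg}
\end{equation}
The weight has unit norm, zero mean and variance $\pi^2/3$. In the
$\overline{\rm MS}$ scheme both sides depend on the scale $\mu$ through the same
cusp anomalous dimension, so we may choose $\mu=2e^{-\gamma_E}/b$. With
$a=\alpha_s/4\pi$ and $\beta_0=\frac{11}3C_A-\frac23n_f$, the two-loop kernel of
full QCD is~\cite{esv,lz}
\[
-\frac{\CS}{C_F}=4aL+a^2\left(2\beta_0L^2+k_1L+k_0\right),\qquad
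k_0=\left(\tfrac{808}{27}-28\zeta_3\right)C_A-\tfrac{112}{27}n_f ,
\]
where $k_1$ will not be needed. Equation~(\ref{eq:avg}) predicts
$b\,\partial_b\Phi=a^2(k_0+\tfrac23\pi^2\beta_0)$. The soft function $\tilde s$ for
direct photons was calculated independently by Becher, Bell and
Marti~\cite{bbm}. At this scale their Eqs.~(24) and~(25) give
\[
b\,\partial_b\ln\tilde s=-2a^2(\gamma_1^S-\beta_0c_1^S),\qquad
\gamma_1^S=\tfrac12C_{12}\left(\tfrac13\pi^2\beta_0-k_0\right),\qquad
c_1^S=\tfrac12C_{12}\,\pi^2 .
\]
This is exactly $C_{12}$ times the prediction. For photons, Eq.~(\ref{eq:avg})
therefore holds through two loops in full QCD, including the non-Abelian terms.
Perturbative links between soft and rapidity anomalous dimensions are
known~\cite{lz,vlad}; Eq.~(\ref{eq:PhiK}) relates the two functions themselves,
with their power corrections.

A second test is the inclusive lepton spectrum in deep-inelastic scattering.
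Particles $2$ and $3$ are then colorless, and Eq.~(\ref{eq:E}) vanishes. This
agrees with the operator product expansion, in which the corrections at large $N$
go as $N\Lambda^2/Q^2$~\cite{gkrt}.

\section{Color Weights and the Energy Dependence}

In the rapidity-integrated cross section, large $N$ forces $\hat\eta\to0$, and
also forces the fragmentation fraction $z$ to~1. Up to relative corrections of
order $1/N$, Eq.~(\ref{eq:bij}) then gives
\[
b_{12}=b=N/p_T,\qquad b_{13}=b_{23}=2b .
\]
The two dipoles that involve the observed parton are absent for a photon, and have
twice the argument of the initial-state dipole. This is the origin of the
difference between the two processes.

Let $T^2=(\mathbf T_1+\mathbf T_2)^2=(\mathbf T_3+\mathbf T_4)^2$. Color
conservation gives $C_{12}=C_1+C_2-T^2$ and $C_{13}+C_{23}=T^2+C_3-C_4$. The
exponent is therefore diagonal in the color representation $R$ of the incoming
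pair, and its change under $\delta\ab$ is
\begin{equation}
E_R=A\,\phi(b)+B_R\,\Delta(b),\qquad \Delta(b)=\phi(2b)-\phi(b)\ge0,
\label{eq:ER}
\end{equation}
with $A=C_1+C_2+C_3-C_4$ and $B_R=T_R^2+C_3-C_4$. Each channel is multiplied by
$\sum_RG_R\,e^{E_R}$, where $G_R$ is the probability of the representation $R$.
The Born values of $G_R$ at $90^\circ$ are those used in NLL
resummation~\cite{dfv}, and are listed in Table~\ref{tab:color}. For
$qq'\to qq'$, for example, gluon exchange has eigenvalues $-2/3$ and $1/3$ in the
antitriplet and the sextet, so the weights are in the ratio
$3(2/3)^2:6(1/3)^2$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccccc}
\hline
Channel & $T_R^2$ & $G_R$ & $A$ & $\langle B\rangle$ & $W$\\
\hline
$qg\to\gamma q$ & $4/3$ & $1$ & $3$ & $0$ & $3$\\
$q\bar q\to\gamma g$ & $3$ & $1$ & $-1/3$ & $0$ & $-1/3$\\
\hline
$qq'\to qq'$ & $4/3,\ 10/3$ & $2/3,\ 1/3$ & $8/3$ & $2$ & $26/3$\\
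$qq\to qq$ & $4/3,\ 10/3$ & $2/11,\ 9/11$ & $8/3$ & $98/33$ & $382/33$\\
$qg\to qg$ & $4/3,\ 10/3,\ 16/3$ & $25/88,\ 18/88,\ 45/88$ & $8/3$ & $70/33$ & $298/33$\\
$qg\to gq$ & $4/3,\ 10/3,\ 16/3$ & $25/88,\ 18/88,\ 45/88$ & $6$ & $60/11$ & $246/11$\\
$gg\to gg$ & $0,\ 3,\ 8$ & $1/6,\ 1/3,\ 1/2$ & $6$ & $5$ & $21$\\
$gg\to q\bar q$ & $0,\ 3$ & $2/7,\ 5/7$ & $6$ & $15/7$ & $87/7$\\
$q\bar q\to gg$ & $0,\ 3$ & $2/7,\ 5/7$ & $8/3$ & $15/7$ & $191/21$\\
$q\bar q\to q'\bar q'$ & $3$ & $1$ & $8/3$ & $3$ & $35/3$\\
\hline
$q\bar q\to q\bar q$ & $0,\ 3$ & $16/21,\ 5/21$ & $8/3$ & $5/7$ & $101/21$\\
$q\bar q'\to q\bar q'$ & $0,\ 3$ & $8/9,\ 1/9$ & $8/3$ & $1/3$ & $11/3$\\
\hline
\end{tabular}
\caption{Color factors at $90^\circ$, with the observed particle listed first.
Here $\langle B\rangle=\sum_RG_RB_R$, and $W=A+3\langle B\rangle$ is the
coefficient of $\phi(b)$ at small $b$. Charge-conjugate channels have the same
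values.}
\label{tab:color}
\end{table}

Perturbative resummation changes these weights in a definite direction. Applied
to short distances, Eq.~(\ref{eq:ER}) multiplies $G_R$ by $e^{\tau B_R}$, with
$\tau\simeq(2\alpha_s/\pi)\ln2\,\ln N>0$. This is the color-dependent factor of
NLL resummation. The derivative of $\langle B\rangle$ with respect to $\tau$ is
the variance of $B_R$, which is non-negative. The tabulated $\langle B\rangle$ is
therefore a lower bound for NLL weights as well.

We can now prove Eq.~(\ref{eq:bound}). For real $N$ the channels enter
Eq.~(\ref{eq:moments}) with non-negative weights, so $F_\gamma$ and $F_\pi$ are
averages of the factors for the individual channels. Each photon channel has
$A\le3$ and $B_R=0$. Each pion channel has $A\ge8/3$ and
$\langle B\rangle\ge B_0$, where $B_0=1/3$ for the whole table and $B_0=2$ without
its last two rows. Convexity of the exponential then gives
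\begin{equation}
\ln F_\gamma\le3\,\phi,\qquad \ln F_\pi\ge\tfrac83\,\phi+B_0\,\Delta .
\label{eq:two}
\end{equation}
The logarithmic slope of $\ln(1+y)$ is $y/[(1+y)\ln(1+y)]$. It decreases with $y$,
because its reciprocal has derivative $[y-\ln(1+y)]/y^2>0$. Consequently
$\ln(1+4y)/\ln(1+y)$ also decreases with $y$. Where $\delta\ab$ is nonzero we have
$y=b^2/r^2\le\xi$, so this quotient is at least $\kappa$. Integrating with the
non-negative weight $\delta\ab$ gives $\Delta\ge(\kappa-1)\phi$, and
Eq.~(\ref{eq:bound}) follows from Eq.~(\ref{eq:two}).

For $B_0=1/3$ the exponent in Eq.~(\ref{eq:bound}) is negative if $\kappa>2$, that
is, if $\xi<2$. For $B_0=2$ it is negative if $\kappa>7/6$, or
$(1+4\xi)^6>(1+\xi)^7$, which still holds at $\xi=4000$. In the second case
\begin{equation}
\ln F_\pi\ge\tfrac29\,(1+3\kappa)\,\ln F_\gamma .
\label{eq:factor}
\end{equation}
The coefficient is $26/9$ as $\xi\to0$, and $1.77$ at $\xi=1$. It cannot be
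improved, since it is approached by the channels $qq'\to qq'$ and
$qg\to\gamma q$, with Born weights, when $\delta\ab$ is small and concentrated
near $r_I$. The sign of the effect does not rely on exponentiation, because the
same estimates apply to the terms of first order in $\delta\ab$.

The energy dependence follows in the same way. Let a dot denote $b\,\partial_b$.
The integrands of $\dot\phi$ and $\dot\Delta$ contain the factors $2y/(1+y)$ and
$6y/[(1+y)(1+4y)]$, respectively, so $\dot\Delta\ge3\dot\phi/(1+4\xi)$. We hold
the uncorrected channel and color weights fixed, which neglects their logarithmic
scale dependence. The derivative of $\ln F_\pi$ is an average of $\dot E_R$, with
color weights multiplied by $e^{B_R\Delta}$, and we have seen that such a factor
can only raise $\langle B\rangle$. Hence
\begin{equation}
b\frac{\partial}{\partial b}\ln\frac{F_\gamma}{F_\pi}\le
\left[\frac13-\frac{3B_0}{1+4\xi}\right]\dot\phi ,
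\end{equation}
which is negative for $\xi<17/4$ when $B_0=2$. Since $b=2N/(x_T\sqrt s)$, the
factor $F_\gamma/F_\pi$ rises monotonically with energy at fixed $N$ and $x_T$ in
this range. At high energy,
\begin{equation}
\frac{F_\gamma}{F_\pi}\simeq1-(W_\pi-W_\gamma)\,\frac{4N^2}{\pi x_T^2\,s}
\int_{r_I}^\infty\frac{dr}{r^3}\,\delta\ab(r),
\end{equation}
where $W_\pi$ and $W_\gamma$ are the channel averages of $W$. Every pion entry in
the last column of Table~\ref{tab:color} exceeds both photon entries.

These bounds refer to moments, whereas experiments compare spectra at equal
$x_T$. The two can be related approximately when each spectrum is locally a power
of $s$ at fixed $p_T$, with $N=\partial\ln\sigma/\partial\ln s$. The photon is
then evaluated at $b=N_\gamma/p_T$, and the pion at $\lambda b$, with
$\lambda\approx\langle z\rangle N_\pi/N_\gamma$. The steeper pion spectrum and
$\langle z\rangle<1$ act on $\lambda$ in opposite directions. The function $\phi$
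is increasing, and concavity of the logarithm gives
$\phi(\lambda b)\ge\lambda^2\phi(b)$ for $\lambda<1$. The lower bound on
$\ln F_\pi$ is thus multiplied by no less than $\min(1,\lambda^2)$. For $B_0=2$
and $\xi=1$, the ratio is still lowered if $\lambda>0.76$.

To illustrate the size of the effect, take $\delta\ab=0.5$ beyond
$r_I=1$~GeV$^{-1}$, so that $\phi=-{\rm Li}_2(-\xi)/4\pi$. For $N=5$ and
$p_T=5$~GeV this gives $\phi=0.065$ and $\Delta=0.123$. The Compton cross section
rises by $22\%$, and Eq.~(\ref{eq:two}) with $B_0=2$ gives
$F_\gamma/F_\pi\le0.80$. If the pions came only from $qg\to gq$, the bound would
be $0.42$. At three times the energy, and the same $N$ and $x_T$, these numbers
become $0.96$ and $0.86$. The inputs here are round values, and are not fitted.

We have not made a comparison with data, and do not claim that this effect
accounts for the whole trend of Ref.~\cite{ferbel}. Corrections in $1/N$ and
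higher perturbative orders matter at fixed-target energies. Photons from
fragmentation follow the pion formula, and dilute the effect. Rescattering on
spectators or in a nuclear target, and direct pion production, lie outside the
dressed-gluon approximation. Nor can our result explain the scatter between
experiments, or the slight excess of data over theory at the highest energies.
Within its approximation, however, it replaces the adjustable
$\langle k_T\rangle$ by a function that is determined independently. The same
function fixes the correction to the Compton process, which is what is needed to
use these data in an extraction of $G(x)$.

\end{document}
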